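\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}{Example}

\def\C{\mathbb C} \def\R{\mathbb R} \def\Z{\mathbb Z} \def\P{\mathbb P}
\def\M{\mathfrak M} \def\fR{\mathfrak R} \def\fC{\mathfrak C}
\def\cC{\mathcal C} \def\O{\mathcal O}
\def\bD{\mathbf D} \def\bu{\mathbf u} \def\eu{\mathbf e}
\def\dbar{\bar\partial} \def\lra{\longrightarrow}
\def\al{\alpha} \def\be{\beta} \def\ga{\gamma} \def\de{\delta} \def\ep{\epsilon}
\def\ze{\zeta} \def\ka{\kappa} \def\la{\lambda} \def\si{\sigma} \def\vph{\varphi}
\def\Ga{\Gamma} \def\La{\Lambda} \def\Si{\Sigma}
\def\vir{\textnormal{vir}}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\Ind}{Ind}
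\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Comparison Theorems for Gromov-Witten Invariants\\ with Degenerate Normal Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Zinger's comparison theorem computes the contribution of a symplectic submanifold~$Y$ to the Gromov-Witten invariants of the ambient manifold when the normal Cauchy-Riemann operators are non-degenerate. We prove a comparison formula for virtual classes, in all genera and dimensions, with no assumption on these operators. It expresses the ambient class as a twisted class of~$Y$ plus the class of an explicit residual moduli space. We then evaluate the contribution of~$Y$ in two settings which allow arbitrary kernels. In the first, which contains Zinger's, approximately holomorphic maps satisfy a linear bound on their distance to~$Y$. In the second, $Y$ is a pseudo-holomorphic retract of a neighborhood, and the nearby holomorphic maps need only lie in~$Y$ set-theoretically. Under set-theoretic containment alone, even the full Taylor expansion of the almost complex structure along~$Y$ does not determine the contribution.
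\end{abstract}

\tableofcontents

\section{Introduction}

Gromov-Witten invariants of a symplectic manifold~$X$ are often computed by finding an almost complex structure for which the curves being counted lie in a submanifold~$Y$. By \cite[Theorem~1.2]{Z}, the contribution of~$Y$ is the Euler class of a cokernel bundle, provided the normal Cauchy-Riemann operators satisfy a non-degeneracy condition. This is used in~\cite{Z} to recast the results of~\cite{LP} and to prove the Fano case of the Gopakumar-Vafa formula. The condition fails in some very familiar situations, such as a fiber of a K3 fibration or a rational curve with normal bundle $\O\oplus\O(-2)$.

The main result of this paper, Theorem~\ref{main_thm}, is a comparison formula with no condition on the normal operators. It does not even require the maps into~$Y$ to be separated from the other maps into~$X$. Theorems~\ref{cone_thm} and~\ref{retr_thm} evaluate the contribution of~$Y$ in two broad cases in which they are separated; Theorem~\ref{cone_thm} contains the comparison theorem of~\cite{Z}. All three are identities between homology classes, and so apply to all descendant invariants at once. We use the presentation of the virtual fundamental class (\textsf{VFC}) by global Kuranishi charts \cite{AMS,HS}.

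Several of the ideas below come from algebraic geometry. Theorem~\ref{main_thm} is modeled on residual intersection theory \cite[Chapter~9]{Fu} and on intrinsic and derived blowups \cite{KL2,HKR}. These constructions rely on complex-linearity. In its absence an additional piece appears, which is a family version of the spectral flow in~\cite{Ta}. Theorem~\ref{cone_thm} uses a topological form of the cone of~\cite{BF}; cones of continuous sections were used by Siebert in~\cite{Si1}. The class in Theorem~\ref{retr_thm} is the cohomological degree of a family of non-linear Fredholm maps, in the spirit of~\cite{BaF}. A different relation between $X$ and~$Y$, involving the relative invariants of the blowup of~$X$, is provided by the symplectic sum formula; see~\cite{HLR}.

\subsection{Comparison theorems for GW-invariants}
\label{thms_subs}

Let $(X,\omega)$ be a compact symplectic manifold, $J$ an $\omega$-tame almost complex structure, and $Y\subset X$ a compact almost complex submanifold with normal bundle~$NY$. Fix a genus~$g$, a finite set~$S$, and $\be_Y\in H_2(Y;\Z)$ with image $\be\in H_2(X;\Z)$.

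For each $j\in S$, let $f_j\!:M_j\lra X$ be a smooth map from a compact oriented even-dimensional manifold. We assume that $M_j'\equiv f_j^{-1}(Y)$ is an oriented even-dimensional submanifold with tangent bundle $(df_j)^{-1}(TY)$.\footnote{This is the form in which proper intersections are used in~\cite{Z}. It holds for maps transverse to~$Y$, and so does not restrict the rational homology classes of the constraints.} Let
$$P_j\subset f_j^*NY \qquad\hbox{and}\qquad Q_j=f_j^*NY/P_j$$
be the image and the cokernel of the normal component of~$df_j$. These are oriented bundles over~$M_j'$. Denote by
$$\M_X=\Big\{\bu=\big([u],(w_j)_{j\in S}\big)\in\overline\M_{g,S}(X,\be;J)\times\prod_{j\in S}M_j:~ u(z_j)=f_j(w_j)~\forall\,j\in S\Big\}$$
the space of constrained stable maps. The descendant GW-invariants of~$X$ with the constraints~$f_j$ are the integrals of $\prod\psi_j^{a_j}$ over $[\M_X]^{\vir}$. Let $\iota\!:\M_Y\lra\M_X$ be the inclusion of the subspace of degree~$\be_Y$ maps into~$Y$. This subspace has its own VFC, defined by the constraints $f_j|_{M_j'}$. If $\M_Y$ is open in~$\M_X$, we call $[\M_X]^{\vir}|_{\M_Y}$ the \textsf{contribution} of~$Y$.

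For $\bu\in\M_Y$ with domain~$\Si$, the linearization of~$\dbar_J$ induces a real Cauchy-Riemann operator $\dbar_u+A_u$ on~$u^*NY$, where $\dbar_u$ is $\C$-linear and $A_u$ is anti-linear of order zero. For $t\in[0,1]$, define
\begin{gather*}
\bD_{t;\bu}\!:L^p_1(\Si;u^*NY)\lra L^p\big(\Si;T^*\Si^{0,1}\otimes_{\C}u^*NY\big)\oplus\bigoplus_{j\in S}Q_j|_{w_j},\\
\bD_{t;\bu}\xi=\big(\dbar_u\xi+tA_u\xi,\,(\xi(z_j)+P_j)_{j\in S}\big),
\end{gather*}
with $p>2$. The real index of these operators is~$-2r$, where
$$2r=\sum_{j\in S}\rk_{\R}Q_j-2\big(\langle c_1(NY),\be_Y\rangle+(1-g)\rk_{\C}NY\big)
=\dim[\M_Y]^{\vir}-\dim[\M_X]^{\vir}.$$
The hypothesis of \cite[Theorem~1.2]{Z} is that $\ker(\dbar_u+A_u)\lra\bigoplus Q_j$ is an isomorphism for every~$\bu$. It implies that $\bD_1$ is injective and has the same cokernel as $\dbar_u+A_u$. The conclusion is that $\M_Y$ is open in~$\M_X$ and that the two sides of
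\begin{equation}\label{Z_e}
[\M_X]^{\vir}\big|_{\M_Y}=\eu(\cok\bD_1)\cap[\M_Y]^{\vir}
\end{equation}
have the same descendant integrals; here $\eu$ is the Euler class.

For the first theorem, suppose that each $P_j$ is a complex subbundle, and orient~$M_j'$ so that $P_j$ has its complex orientation. This covers constraints transverse to~$Y$ and constraints contained in~$Y$. The family~$\bD_0$ is then $\C$-linear and has a complex index bundle. The integrals against $c_r(-\Ind\bD_0)\cap[\M_Y]^{\vir}$ are twisted GW-invariants of~$Y$ of the kind studied in~\cite{CG}; we set $c_r=0$ if $r<0$. Define the \textsf{residual space} by
$$\fR=(\M_X-\M_Y)\sqcup\big\{(\bu,t,\xi):\,\bu\in\M_Y,~t\in[0,1],~\xi\in\ker\bD_{t;\bu}-0\big\}\big/\!\sim.$$
The triples are taken up to isomorphisms of stable maps and up to scaling~$\xi$, by~$\R^+$ if $t>0$ and by~$\C^*$ if $t=0$. Let $q\!:\fR\lra\M_X$ be the forgetful map.

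\begin{thm}\label{main_thm}
If the subbundles $P_j$ are complex, then $\fR$ is the compact zero set of an oriented global Kuranishi chart of the same virtual dimension as~$\M_X$, the map $q$ is continuous, and
\begin{equation}\label{main_e}
[\M_X]^{\vir}=\iota_*\big(c_r(-\Ind\bD_0)\cap[\M_Y]^{\vir}\big)+q_*[\fR]^{\vir}.
\end{equation}
Along $\M_X-\M_Y$, this chart is the one for~$\M_X$, up to a positive rescaling of the equations. For $t<1$, it is the chart for the linear equation $\bD_t\xi=0$ over~$\M_Y$.
\end{thm}

The second theorem refers to approximately holomorphic maps. A chart for~$\M_X$ consists of the constrained solutions of $\dbar_Ju=v(u)$, where $v$ runs over a finite-dimensional space~$V$ of inhomogeneous terms. We fix any chart adapted to~$Y$ as in Section~\ref{adapt_subs}. It has $V=V_Y\oplus V_N$, and the solutions in~$Y$ with $v\in V_Y$ form a chart for~$\M_Y$. It determines the following data over~$\M_Y$.
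\begin{itemize}
\item The \textsf{obstruction cone} $\fC\subset V_Y$ consists of the limits of $v_n/\ep_n$, where $\ep_n\lra0^+$ and $(u_n,v_n)$ are solutions in~$Y$ converging to a point of~$\M_Y$. It carries a homology class~$[\fC]$. Its fiber over~$\bu$ is the preimage of a cone $\fC_{\bu}\subset\cok\bD^Y_{\bu}$, where $\bD^Y_{\bu}$ is the linearization of the constrained problem in~$Y$ with the domain fixed. Both $\fC$ and $[\fC]$ are defined by the chart for~$\M_Y$ alone; see Section~\ref{cone_subs}.
\item The sequence $0\to TY\to TX|_Y\to NY\to0$ induces connecting homomorphisms
$$\partial\!:\ker\bD_{1;\bu}\lra\cok\bD^Y_{\bu}.$$
The family $\bD_1$ is presented by a homomorphism $\ell\!:E\lra V_N$ of oriented orbi-bundles with the same kernels and cokernels. Let $\vph\!:E\lra V_Y$ be any homomorphism that lifts~$\partial$ on~$\ker\ell$.
\end{itemize}
We write $\eu(W;s)$ for the Euler class of a bundle~$W$ localized to the zero set of a section~$s$, and $(\ga,\ze)$ for a point of the fiber product $\fC\times_{\M_Y}E$.

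\begin{thm}\label{cone_thm}
The following conditions are equivalent:
\begin{enumerate}[label=(\alph*)]
\item there is $C\in\R^+$ such that $\max_z\dist(u(z),Y)\le C|v|$ for all solutions $(u,v)$ near~$\M_Y$;
\item $-\partial\xi\notin\fC_{\bu}$ for all $\bu\in\M_Y$ and $\xi\in\ker\bD_{1;\bu}-0$.
\end{enumerate}
If they hold, then $\M_Y$ is open in~$\M_X$ and its contribution is as follows.
\begin{enumerate}[label=(\arabic*)]
\item In all cases,
\begin{equation}\label{cone_e}
[\M_X]^{\vir}\big|_{\M_Y}=\eu\big(V_Y\oplus V_N;(\ga+\vph\ze,\ell\ze)\big)\cap\big[\fC\times_{\M_Y}E\big].
\end{equation}
\item If the kernels of $\bD_1$ form an oriented orbi-bundle~$K$, then
$$[\M_X]^{\vir}\big|_{\M_Y}=\eu(\cok\bD_1)\cap[\M_Y]^{\partial},\quad\hbox{where}\quad
[\M_Y]^{\partial}=\eu(V_Y;\ga+\vph\ze)\cap\big[\fC\times_{\M_Y}K\big].$$
If $K=0$, then $[\M_Y]^{\partial}=[\M_Y]^{\vir}$.
\item Suppose that $J|_Y$ is integrable and each $f_j|_{M_j'}$ is a holomorphic map from a complex manifold. Then $[\fC]$ determines classes $[\M_Y]_i$, $i\ge0$, of dimension $\dim[\M_Y]^{\vir}+2i$, with $[\M_Y]_0=[\M_Y]^{\vir}$. If in addition the $P_j$ are complex and $\bD_1$ and~$\partial$ are $\C$-linear, then
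\begin{equation}\label{chern_e}
[\M_X]^{\vir}\big|_{\M_Y}=\sum_{i\ge0}c_{r+i}(-\Ind\bD_1)\cap[\M_Y]_i\,.
\end{equation}
\end{enumerate}
\end{thm}

Condition~(b) is vacuous if $\bD_1$ is injective. Thus, injectivity alone implies~\eqref{Z_e}, as an identity in homology. Condition~(a) is the analytic counterpart of the requirement that $\M_Y$ be an open substack of~$\M_X$. Under that requirement, the algebraic analogue of~\eqref{chern_e} follows from Siebert's formula for the virtual class~\cite{Si2}. In~\eqref{chern_e}, $J$ need not be integrable away from~$Y$.

The third theorem requires no estimate. We call $Y$ a \textsf{$J$-retract} if there are a $J$-holomorphic retraction~$\pi$ of a neighborhood of~$Y$ onto~$Y$ and smooth retractions~$\pi_j$ of neighborhoods of~$M_j'$ onto~$M_j'$ such that $\pi\circ f_j=f_j\circ\pi_j$. The last condition is automatic if $f_j$ maps into~$Y$ or is the identity of~$X$. In this situation, the constrained lifts through~$\pi$ of the elements of~$\M_Y$ are cut out by a non-linear fiber-preserving map $\tau\!:E\lra V_N$, defined near the zero section and with derivative~$\ell$. If the kernels of~$\bD_1$ form a bundle~$K$, then $\tau$ reduces to a Kuranishi map $\ka\!:K\lra\cok\bD_1$.

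\begin{thm}\label{retr_thm}
Suppose $Y$ is a $J$-retract and $\M_Y$ is an open subset of~$\M_X$.
\begin{enumerate}[label=(\arabic*)]
\item There is a unique $\de\in H^{2r}(\M_Y)$ such that $\tau$ pulls back the Thom class of~$V_N$ to $\de$ times the Thom class of~$E$. It satisfies
$$[\M_X]^{\vir}\big|_{\M_Y}=\de\cap[\M_Y]^{\vir}.$$
\item Suppose also that $\bD_1$ is $\C$-linear with kernel bundle~$K$ of complex rank~$k$, and that $\ka(\xi)=\ka_0(\xi)+o(|\xi|^m)$ uniformly over~$\M_Y$. If $\ka_0$ is continuous, has no zeros on $K-0$, and satisfies $\ka_0(a\xi)=|a|^{m-n}a^n\ka_0(\xi)$ for some $n\in\Z$ and all $a\in\C^*$, then
$$\de=\sum_{i\ge0}n^{k+i}\,c_{r-i}(\cok\bD_1)\,c_i(-K).$$
\end{enumerate}
\end{thm}

\subsection{Consequences and examples}
\label{eg_subs}

The cokernel bundle in~\eqref{Z_e} is only real, and its Euler class is not determined by the index of~$\bD_1$. Theorem~\ref{main_thm} measures the difference between this class and a twisted GW-class of~$Y$. Let $\Delta\subset\M_Y$ be the compact set of all~$\bu$ such that $\bD_{t;\bu}$ fails to be injective for some $t\in[0,1]$.

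\begin{crl}\label{twist_crl}
In the setting of Theorem~\ref{main_thm}, the contribution of~$Y$ is $c_r(-\Ind\bD_0)\cap[\M_Y]^{\vir}$ in each of the following cases:
\begin{enumerate}[label=(\arabic*)]
\item $\M_Y$ is open in~$\M_X$, and $\Delta$ has no rational \v{C}ech cohomology in degree $\dim[\M_X]^{\vir}$;
\item $g=0$, $Y$ has real codimension~$2$, and $\bD_1$ is injective.
\end{enumerate}
\end{crl}

\begin{eg}\label{K3_eg}
Let $W$ be a finite-dimensional space of closed 2-forms~$\al$ on~$Y$ with $\al(J\cdot,J\cdot)=-\al$. Every map~$u$ into~$Y$ satisfies $u^*\al=\al(du\wedge\dbar_Ju)$. If $\M_Y\ne\emptyset$, the integral of this form therefore vanishes for all maps of degree~$\be_Y$. Dividing by~$\ep_n$ and passing to the limit, we see that
$$\mu\!:V_Y\lra W^*,\qquad \mu(v)(\al)=\int_{\Si}\al\big(du\wedge v(u)\big),$$
vanishes on~$\fC$. Thus, (b) holds whenever $\mu\circ\partial$ is injective. If $\mu\circ\partial$ is an isomorphism, then $[\M_Y]^{\partial}=\pm\eu(\ker\mu;\ga)\cap[\fC]$. This is the construction of the reduced class in~\cite{KL}.

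For example, let $S=\emptyset$ and let $Y$ be a smooth fiber of a K3-fibered threefold, at which the period of~$\be_Y$ has a simple zero. Then $\ker\bD_1=\C$, the cokernel is the dual of the Hodge bundle, and $\mu\circ\partial$ is the derivative of the period. The contribution of~$Y$ is thus $(-1)^g\la_g$ times the reduced class, as in~\cite{MP}. If $g=0$ and $\be_Y$ is the class of a smooth rational curve, this curve has normal bundle $\O(-1)\oplus\O(-1)$ and contributes~$1$. On the other hand, $[\M_Y]^{\vir}=0$ for dimensional reasons.
\end{eg}

\begin{eg}\label{flat_eg}
Let $X=\P^1\times\mathbb F_2$, with its standard complex structure~$J_0$, and let $Y$ be the product of $0\in\P^1$ and the negative section. A neighborhood of~$Y$ is the total space of $\pi\!:\O\oplus\O(-2)\lra Y$. Let $b$ be the coordinate on the first summand and $\eta$ a $(0,1)$-form representing a generator of $H^1(Y;\O(-2))$. Given a smooth function $h\!:\C\lra\C$ with $h^{-1}(0)=\{0\}$, set
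$$J_h=J_0+2\chi\,h(b)\,J_0\,\pi^*\eta,$$
where $\chi$ is a cutoff function equal to~$1$ near~$Y$. The second term anti-commutes with~$J_0$ and has square zero. Thus, $J_h$ is an almost complex structure. It is tame if the support of~$\chi$ is small, and $\pi$ is $J_h$-holomorphic.

Take $S=\emptyset$. The lifts of a non-constant stable map $u\!:\Si\lra Y$ near~$Y$ are the solutions of
$$\dbar\xi_1=0,\qquad \dbar\xi_2+h(\xi_1)\,u^*\eta=0.$$
The class $[u^*\eta]$ is non-zero, since its image under $u^*\O(-2)=u^*T^*Y\lra\omega_{\Si}$ has non-zero integral. Since also $H^0(u^*\O(-2))=0$, the only solution is $\xi=0$. Thus, Theorem~\ref{retr_thm} applies. If $d_0h=0$, then $K=\C$ and $\ka(b)=h(b)[u^*\eta]$. Therefore,
$$\de=(\deg h)\,\eu\big(\cok\bD_1/\C[u^*\eta]\big)=(\deg h)\,c_r(-\Ind\bD_0)$$
in all genera and positive degrees, where $\deg h$ is the local degree at~$0$. For $h(b)=b^n$, this is the multiplicity familiar from~\cite{BKL}. In genus~$0$ and degree~$1$, the problem reduces to the equation $h(b)=0$, and so the contribution is $\deg h$ for every~$h$.
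\end{eg}

One might hope that set-theoretic containment is always enough for a formula like~\eqref{Z_e}. These examples show that it is not, in two ways. First, the functions
$$h(b)=e^{-1/|b|^2}\big(b/|b|\big)^n,\qquad n\in\Z,$$
give almost complex structures with the same Taylor expansion along~$Y$, for which $\M_Y$ is an isolated point of~$\M_X$ with contribution~$n$. Thus, neither the residual term in~\eqref{main_e} nor the class~$\de$ can be computed from the jets of~$J$ in general. Second, the contribution in Example~\ref{K3_eg} is not a cap product with $[\M_Y]^{\vir}$ at all. Thus, the retraction cannot be omitted from Theorem~\ref{retr_thm}.

Both restrictions in Corollary~\ref{twist_crl}(2) are also needed. For $h(b)=\bar b$, the operator~$\bD_1$ in genus~$0$ and degree~$1$ is an isomorphism and the contribution is~$-1$, while the twisted invariant is~$1$. The same occurs in degree~$1$ for a smooth canonical curve with odd theta characteristic in a K\"ahler surface~\cite{LP}.

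\section{Analytic Preliminaries}

\subsection{Euler classes with supports}

All coefficients are rational. The spaces below are locally compact, metrizable, and finite-dimensional. They carry an action of a compact connected Lie group~$G$ with finite stabilizers, and all maps, bundles, and neighborhoods are equivariant unless stated otherwise. We write $H^*(A)$ for the equivariant \v{C}ech cohomology of~$A$, which is the \v{C}ech cohomology of~$A/G$. We write $H_*(A)$ for the Borel-Moore homology of~$A/G$, i.e.~the dual of its compactly supported cohomology. An oriented topological manifold~$T$ has a fundamental class $[T]\in H_*(T)$.

If $s$ is a continuous section of an oriented bundle $W\lra A$, then $\eu(W;s)$ is the pull-back of the Thom class by~$s$. It is supported on~$s^{-1}(0)$, and the cap product with it sends $H_*(A)$ to $H_*(s^{-1}(0))$. These classes are multiplicative under direct sums and satisfy the projection formula. If two sections are homotopic through sections whose zeros lie in a closed set, then their classes agree as classes supported on this set.

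\begin{lmm}\label{thom_lmm}
Let $\La$ be a complex line bundle, $W$ a complex bundle of rank~$k$, and $H=-c_1(\La)$. If $\la$ is a section of~$\La$ and $s$ is a section of $W\otimes\La^*$, then
$$\eu(W;\la s)=\eu(W\otimes\La^*;s)+\eu(\La;\la)\sum_{i=0}^{k-1}c_i(W)H^{k-1-i}$$
in the cohomology with supports on $\la^{-1}(0)\cup s^{-1}(0)$.
\end{lmm}

\begin{proof}
It is enough to consider the universal case, in which the base is the total space of $\La\oplus W'$ over $BU(1)\times BU(k)$, with $W'=W\otimes\La^*$, and the sections are tautological. The cohomology groups with supports on $\la^{-1}(0)$, on $s^{-1}(0)$, and on their intersection are concentrated in even degrees. They map isomorphically onto the ideals generated by $c_1(\La)$, by $c_k(W')$, and by the product of these classes. The third ideal is the intersection of the first two. By Mayer-Vietoris, the cohomology with supports on the union therefore injects into the ordinary cohomology. There the claim is the identity $c_k(W\otimes\La^*)=\sum_{i\le k}c_i(W)H^{k-i}$.
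\end{proof}

\subsection{Global Kuranishi charts}
\label{chart_subs}

A space over a manifold~$B$ is \textsf{fiberwise smooth} if it has product charts whose transition maps are smooth along the fibers, with all fiberwise derivatives continuous. Fiberwise smooth maps are defined in the same way. We use the following facts from the construction of the VFC; see~\cite{HS}, \cite[Section~4]{AMS}, and~\cite{Sw}.

\begin{enumerate}[label=(K\arabic*)]
\item There are a group~$G$, an equivariant holomorphic family $\cC\lra B$ of $S$-marked nodal curves over a complex manifold, and an oriented bundle $F\lra B$. There is a continuous gauge-fixing section $\si(b,u)\in F_b$, defined on an open set of pairs consisting of $b\in B$ and $u\!:\cC_b\lra X$, such that
$$\overline\M_{g,S}(X,\be;J)=\big\{(b,u):\dbar_Ju=0,~\si(b,u)=0\big\}\big/G.$$
The same data can be used for maps into~$Y$.

\item Let $\cC^*\subset\cC$ be the complement of the nodes and the marked points. Let $V$ be a finite-dimensional complex representation of~$G$, with an equivariant linear map to the space of compactly supported sections of $(T^*_{\cC/B})^{0,1}\otimes_{\C}TX$ over $\cC^*\times X$. Denote by~$v(u)$ the restriction of $v\in V$ to the graph of~$u$. Where $V$ surjects onto the cokernel of the linearization~$D_u^X$, the space
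$$T_V=\big\{(b,u,v):\dbar_Ju=v(u)\big\}$$
is a fiberwise smooth manifold over~$B$ near $v=0$. Its vertical tangent spaces are the solution spaces of the linearized equation. The function~$v$ and the universal map to~$X$ are smooth along the fibers of~$T_V$, with derivatives continuous over all of~$\cC$. Conversely, a family of solutions with these properties induces a fiberwise smooth map to~$T_V$. These local statements do not require equivariance.

\item The VFC is $\eu(F\oplus V;(\si,v))\cap[T_V]$. The orientation is obtained by deforming $D_u^X$ to its $\C$-linear part. This relies on linear gluing: in a family of real Cauchy-Riemann operators on pull-back bundles, stabilized by~$V$, surjectivity is an open condition and the kernels of surjective operators form a vector bundle.
\end{enumerate}

The class in~(K3) does not depend on the choice of inhomogeneous terms, since the charts for any two choices are cut out transversally in the chart for their direct sum. Its restriction to an open and closed subset can be computed from any~$V$ which surjects onto the cokernels along that subset.

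\subsection{Charts adapted to a submanifold}
\label{adapt_subs}

We choose $V=V_Y\oplus V_N$, with the elements of~$V_Y$ tangent to~$Y$ along~$Y$. We require the following along the compact set in~(K1), with all operators restricted to the sections that vanish at the marked points:
\begin{itemize}
\item $V$ surjects onto the cokernel of~$D_u^X$;
\item at the degree~$\be_Y$ maps into~$Y$, $V_Y$ surjects onto the cokernel of the linearization~$D_u^Y$, and the normal components of~$V_N$ surject onto the cokernel of $\dbar_u+tA_u$ for all $t\in[0,1]$.
\end{itemize}
Such spaces exist by compactness, since forms supported on~$\cC^*$ are dense in~$L^p$ and $G$-finite sections are dense by the Peter-Weyl Theorem. The evaluation maps are then fiberwise submersions.

Let $T$ be the fiber product of~$T_V$ with $\prod M_j$. Let $T'\subset T$ be the closed subspace where $u$ is a degree~$\be_Y$ map into~$Y$ and $v_N=0$. Near the zero sets
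$$Z=(\si,v_Y,v_N)^{-1}(0)\subset T \qquad\hbox{and}\qquad Z'=(\si,v_Y)^{-1}(0)\subset T',$$
these spaces are charts for $\M_X=Z/G$ and $\M_Y=Z'/G$.

\begin{prp}\label{adapt_prp}
After shrinking $T$ around~$Z$, a neighborhood of~$T'$ can be identified, over~$B$, with an open disk bundle in an oriented vector bundle $E\lra T'$, so that the following hold.
\begin{enumerate}[label=(\arabic*)]
\item There are homomorphisms $\vph\!:E\lra V_Y$ and $\ell\!:E\lra V_N$ such that, locally uniformly in $y\in T'$,
\begin{equation}\label{exp_e}
v_Y(y,\ze)=v_Y(y)+\vph\ze+o(|\ze|),\qquad v_N(y,\ze)=\ell\ze+o(|\ze|).
\end{equation}
Over~$Z'$, $\ell$ has the same kernels and cokernels as~$\bD_1$, and $\vph$ lifts~$\partial$ on~$\ker\ell$.
\item Near $Z'$, each of the functions $|\ze|$ and $\max_z\dist(u(z),Y)+|v_N|$ is bounded by a constant multiple of the other.
\item If the $P_j$ are complex, there are a complex structure on~$E$ inducing its orientation and a path $\ell_t\!:E\lra V_N$ from a $\C$-linear~$\ell_0$ to $\ell_1=\ell$. Over~$Z'$, they satisfy $\ker\ell_t=\ker\bD_t$ and $V_N-E=-\Ind\bD_0$.
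\end{enumerate}
\end{prp}

\begin{proof}
By~(K2), the inclusion of~$T'$ is a fiberwise smooth immersion. Let $E$ be its vertical normal bundle. Choose an invariant fiberwise smooth metric on the fibers of $T\lra B$. By the Inverse Function Theorem with continuous parameters, the normal exponential map embeds a disk bundle in~$E$ over a neighborhood of the compact set~$Z'$ in~$T'$. We remove the rest of~$T'$ from~$T$. The expansions~\eqref{exp_e} follow from the continuity of the vertical derivatives.

At a point of~$Z'$, the vertical tangent space of~$T$ consists of the tuples $(\tilde\xi,\dot v_Y,\dot v_N,(\dot w_j))$ such that
$$D_u^X\tilde\xi=\dot v_Y(u)+\dot v_N(u),\qquad \tilde\xi(z_j)=df_j(\dot w_j)\quad\forall\,j\in S.$$
Send such a tuple to $(\xi,\dot v_N)$, where $\xi$ is the normal component of~$\tilde\xi$. The result lies in~$E_1$, where
$$E_t=\big\{(\xi,\dot v_N):\bD_t\xi=(\dot v_N(u)^{\perp},0)\big\}.$$
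The kernel of this map is the vertical tangent space of~$T'$, because $TM_j'=(df_j)^{-1}(TY)$. To see that it is onto, lift an element of~$E_1$ to a tuple satisfying the conditions at the marked points. The error in the first equation is tangent to~$Y$, and so can be removed by our assumption on~$V_Y$. Thus, $E|_{Z'}=E_1$ and $\ell$ is the projection to~$V_N$.

By our assumption on~$V_N$, the projection $E_t\lra V_N$ has the same kernel and cokernel as~$\bD_t$. If $\dot v_N=0$, then $\partial\xi$ is by definition the class of $D_u^X\tilde\xi=\dot v_Y(u)$. This establishes~(1).

The bound on the second function in~(2) follows from the Mean Value Theorem and~(K2). Suppose the opposite bound fails along a sequence $(y_n,\ze_n)$ converging to a point of~$Z'$. A subsequence of $\ze_n/|\ze_n|$ converges to a unit vector $(\xi,\dot v_N)$. Differentiating $v_N$ and the universal map shows that $\dot v_N=0$ and that $\xi$ vanishes at every point. This is a contradiction.

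The deformation of $D_u^X$ to its $\C$-linear part preserves~$u^*TY$. It restricts to the corresponding deformation of~$D_u^Y$ and induces $\dbar_u+tA_u$ on the quotient. The orientations of $T$ and~$T'$ thus induce on~$E$ the orientation determined by this path and by the orientations of the~$Q_j$. This is also the convention in~\cite{Z}.

Finally, the spaces~$E_t$ form a bundle over $Z'\times[0,1]$ by~(K3). If the $P_j$ are complex, then $E_0$ is complex and its projection to~$V_N$ is $\C$-linear. Trivializing the bundle in the direction of~$[0,1]$ gives~(3) over~$Z'$. The complex structure and the path extend to a neighborhood of~$Z'$, with $\ell_0$ complex-linear and $\ell_1=\ell$, by the Tietze Extension Theorem and averaging over~$G$.
\end{proof}

\subsection{The obstruction cone}
\label{cone_subs}

Let $\Ga\subset T'\times V_Y\times[0,1]$ be the closure of
$$\big\{\big(y,v_Y(y)/\ep,\ep\big):\,y\in T',~0<\ep\le1\big\},$$
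and let $\Ga_{\ep}$ be its slices. The part of~$\Ga$ over $(0,1)$ is the manifold $T'\times(0,1)$. The boundary of its fundamental class has the form $[\Ga_1]-[\Ga_0]$, which defines $[\Ga_0]\in H_*(\Ga_0)$. Thus,
\begin{equation}\label{spec_e}
[\Ga_0]=[\Ga_1]\in H_*(\Ga).
\end{equation}
The slice $\Ga_0$ lies over $v_Y^{-1}(0)$. We set
$$\fC=\Ga_0|_{Z'}\,,\qquad[\fC]=\eu(F;\si)\cap[\Ga_0]\in H_*(\fC).$$
The class of a fiber product with an oriented bundle is defined by the Thom isomorphism.

Suppose $v_Y(y_n)/\ep_n\lra\ga$ and $y_n\lra y$. For a vertical vector~$\dot y$, replace $y_n$ by $y_n+\ep_n\dot y$ in a product chart. This changes the limit to $\ga+d_yv_Y(\dot y)$. The image of $d_yv_Y$ is the kernel of $V_Y\lra\cok\bD^Y_{\bu}$. Thus, each fiber of~$\Ga_0$ is the preimage of a cone~$\fC_{\bu}$ in this cokernel, as stated in Section~\ref{thms_subs}.

\begin{lmm}\label{cx_lmm}
Suppose $J|_Y$ is integrable and the maps $f_j|_{M_j'}$ are holomorphic. After shrinking~$T'$, the set $\Ga_0$ is preserved by the scalar action of~$S^1$ on~$V_Y$, and $[\Ga_0]$ has a unique lift to $S^1$-equivariant homology.
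\end{lmm}

\begin{proof}
We first examine the effect of enlarging $V_Y$ to $V_Y\oplus V_0$. The old chart is the zero set of the fiberwise submersion~$v_0$ on the new one. Thus, the new chart has local coordinates $(y,v_0)$, in which
$$v_Y(y,v_0)=v_Y(y)+L_yv_0+o(|v_0|)$$
with $L_y$ linear. The new $\Ga_0$ therefore consists of the points $(y,\ga+L_y\ga_0,\ga_0)$, with $(y,\ga)$ in the old~$\Ga_0$ and $\ga_0\in V_0$. It is locally homeomorphic to $\Ga_0\times V_0$ and determines the same cones~$\fC_{\bu}$. The map $V_Y\lra\cok\bD^Y_{\bu}$ is $\C$-linear under our assumptions. By passing through direct sums, we may thus use any local choice of~$V_Y$ to verify that $\Ga_0$ is $S^1$-invariant and has cohomological dimension at most~$\dim T'$.

Near a point of~$Z'$, choose a small disk in each component of the domain, away from the special points and mapped into a holomorphic coordinate chart on~$Y$. Trivialize $\cC$ holomorphically near these disks. Take the inhomogeneous terms to be supported in the disks and independent of~$b$ and of the coordinates on~$Y$. Finitely many of them span the cokernel, because its dual consists of meromorphic forms and such a form cannot vanish on all the disks.

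On each disk the equation now reads $\dbar(u-h_v)=0$, where $h_v$ is the Cauchy transform of~$v$. Its solutions are the holomorphic sections of the space obtained by cutting a neighborhood of the graph in $\cC\times Y$ along the boundaries of the disks and regluing by the translations~$h_v$. These spaces form a holomorphic family in $(b,v)$. By the existence of relative Douady spaces~\cite{Po}, the local chart~$T'$ is a complex space on which $v_Y$ is holomorphic.

The closure of the set of points $(y,v_Y(y)/\ep,\ep)$ with $\ep\in\C^*$ is then analytic. The function~$\ep$ is non-constant on each of its local irreducible components, and hence is open. Its zero fiber thus consists of limits along positive real~$\ep$, and so equals~$\Ga_0$. This fiber is $\C^*$-invariant and has the same dimension as~$T'$.

For the original chart, it follows that $H_*(\Ga_0)$ vanishes above the degree of~$[\Ga_0]$. The Gysin sequence now shows that the map from $S^1$-equivariant homology is an isomorphism in this degree.
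\end{proof}

\section{Proofs of the comparison theorems}

\subsection{The residual formula}

We prove Theorem~\ref{main_thm} by replacing~$T'$ with a disk bundle whose radial coordinate is the parameter~$t$, and then blowing up its center. Let $k$ and~$m$ be the complex ranks of $V_N$ and~$E$, so that $r=k-m$. By enlarging~$V_N$, we can assume that $m>0$.

Glue the closed unit disk bundle of~$E$ to $T-T'$ by identifying a small non-zero vector~$\ze$ in the tubular neighborhood with $(1+|\ze|)\ze/|\ze|$. The result is a manifold containing the zero section of the complex bundle~$E$. Let $\widehat T$ be its complex blowup along this zero section. Let $\La$ be the line bundle of the exceptional divisor~$\P E$ and $\la$ its canonical section. Over the disk bundle, $\La$ is the tautological line bundle and $\la(\ze)=\ze$. Collapsing the disk bundle to~$T'$ defines a proper map $q\!:\widehat T\lra T$. It is a homeomorphism over the dense open set $T-T'$, and so $q_*[\widehat T]=[T]$.

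Choose a continuous invariant function~$\rho$ on~$T$ which equals~$|\ze|$ near~$T'$ and is positive outside of~$T'$. Define a section~$s$ of $V_N\otimes\La^*$ by
\begin{alignat*}{2}
\la s&=v_N/\rho&&\hbox{on}~~T-T',\\
(\la s)(\ze)&=\ell_{|\ze|}\ze\qquad&&\hbox{for}~~0<|\ze|\le1~\hbox{in the inserted disk bundle},\\
s(L)&=\ell_0|_L&&\hbox{for}~~L\in\P E.
\end{alignat*}
It is continuous along $|\ze|=1$ by~\eqref{exp_e}. For $0<|\ze|\le1$, $s(\ze)$ is the $\C$-linear map on~$\C\ze$ which agrees with $\ell_{|\ze|}$ on the vector~$\ze$. Since $\ell_0$ is $\C$-linear, this map differs from $\ell_0|_{\C\ze}$ by at most a constant times $\|\ell_{|\ze|}-\ell_0\|$. Thus, $s$ is also continuous along~$\P E$.

Consider the section $(\si,v_Y,s)$ of $F\oplus V_Y\oplus(V_N\otimes\La^*)$ over~$\widehat T$, with the first two components pulled back by~$q$. Its zero set is closed in the compact set~$q^{-1}(Z)$. It consists of $Z-Z'$, the vectors of length~$t$ in $\ker\ell_t|_{Z'}$ for $0<t\le1$, and the complex lines in $\ker\ell_0|_{Z'}$. By Proposition~\ref{adapt_prp}(3), its quotient by~$G$ is~$\fR$. This is the chart described in the theorem, and
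$$[\fR]^{\vir}=\Theta\cup\eu(V_N\otimes\La^*;s)\cap[\widehat T],\qquad\hbox{where}\quad\Theta=\eu\big(F\oplus V_Y;(\si,v_Y)\big).$$

On all of~$\widehat T$, we have $q^*v_N=(q^*\rho)\la s$. For $a\in[0,1]$, the zeros of the sections
$$\big(\si,\,v_Y,\,((1-a)q^*\rho+a)\la s\big)$$
lie in~$q^{-1}(Z)$. Therefore, $[\M_X]^{\vir}=q_*(\Theta\cup\eu(V_N;\la s)\cap[\widehat T])$. By Lemma~\ref{thom_lmm},
$$[\M_X]^{\vir}=q_*[\fR]^{\vir}+q_*\bigg(\Theta\cup\sum_{i=0}^{k-1}c_i(V_N)H^{k-1-i}\cap[\P E]\bigg).$$
The projective bundle formula gives $q_*(H^{m-1+j}\cap[\P E])=c_j(-E)\cap[T']$. The last term thus equals
$$\sum_{i=0}^{k-1}c_i(V_N)c_{r-i}(-E)\cap\big(\Theta\cap[T']\big)=c_r(V_N-E)\cap[\M_Y]^{\vir},$$
since $r\le k-1$. This establishes~\eqref{main_e}.\qed

\begin{proof}[Proof of Corollary~\ref{twist_crl}]
In case~(1), the part of~$\fR$ over~$\M_Y$ is open and closed, and $q$ maps it into~$\Delta$. Its VFC thus pushes forward to zero.

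In case~(2), $\M_Y$ is open by Theorem~\ref{cone_thm}. It remains to show that $\dim\ker\bD_t$ is independent of~$t$, so that $\Delta=\emptyset$. Each $P_j$ is either zero or all of~$NY$. The constraints thus require $\xi$ to vanish at some of the marked points.

Consider first a sphere on which $u^*NY$ has degree~$d$. By the Carleman Similarity Principle \cite[Section~2.3]{McS}, a non-zero solution has $d$ zeros, counted with positive multiplicities. Combining this with the index formula, we find that the solutions vanishing at $l$ given points form a space of real dimension $2\max(d+1-l,0)$. In particular, the evaluation of this space at one more point is onto if $l\le d$ and zero otherwise.

We claim that on every connected subcurve the dimension of the space of constrained solutions is independent of~$t$, and that the evaluation at an unmarked smooth point~$z$ is either onto for all~$t$ or zero for all~$t$. Let $\Si_0$ be the component containing~$z$. By induction on the number of components, the claim holds for each branch attached to~$\Si_0$ and its attaching point. A constrained solution on~$\Si_0$ extends over the branches if and only if it vanishes at the nodes where the evaluation of the branch is zero. Its extensions form an affine space over the sum of the kernels of the evaluations of the branches. The claim now follows from the case of a sphere.
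\end{proof}

\subsection{Containment to first order}

We next prove Theorem~\ref{cone_thm}. By Proposition~\ref{adapt_prp}(2), Condition~(a) is equivalent to an estimate
\begin{equation}\label{est_e}
|\ze|\le C\big(|v_Y(y,\ze)|+|v_N(y,\ze)|\big)\qquad\hbox{near}~Z'.
\end{equation}
Suppose \eqref{est_e} fails. There is then a sequence $(y_n,\ze_n)\lra(y,0)$, with $y\in Z'$ and $\ze_n\ne0$, along which $v=o(|\ze_n|)$. We can assume that $\ze_n/|\ze_n|$ converges to a unit vector~$\ze$. By~\eqref{exp_e}, $\ell\ze=0$ and $v_Y(y_n)/|\ze_n|\lra-\vph\ze$. Thus, (b) fails. Conversely, suppose that $\ze\in\ker\ell-0$ lies over $y\in Z'$ and that $v_Y(y_n)/\ep_n\lra-\vph\ze$, with $y_n\lra y$ and $\ep_n\lra0^+$. In a local trivialization of~$E$, \eqref{exp_e} gives $v(y_n,\ep_n\ze)=o(\ep_n)$. Thus, \eqref{est_e} fails. This shows that (a) and~(b) are equivalent.

Assume that they hold. Shrink $T'$ and the open disk bundle~$U\subset E$ so that \eqref{est_e} holds on all of~$U$. The zeros of~$v$ in~$U$ then lie in~$T'$. In particular, $Z\cap U=Z'$ and $\M_Y$ is open in~$\M_X$. Moreover, the linear homotopy from $\si(y,\ze)$ to~$\si(y)$ does not change the zero set of~$(\si,v)$ in~$U$. We can therefore compute the contribution using~$\si(y)$.

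(1) Define a section of $F\oplus V_Y\oplus V_N$ over $\Ga\times_{T'}U$ by
$$\Psi(y,\ga,\ep,\ze)=\begin{cases}
\big(\si(y),\,\ep^{-1}v_Y(y,\ep\ze),\,\ep^{-1}v_N(y,\ep\ze)\big),&\hbox{if}~\ep>0;\\
\big(\si(y),\,\ga+\vph\ze,\,\ell\ze\big),&\hbox{if}~\ep=0.
\end{cases}$$
Since $\ga=v_Y(y)/\ep$ for $\ep>0$, this section is continuous by~\eqref{exp_e}. All its zeros have $\ze=0$. This follows from~\eqref{est_e} if $\ep>0$ and from~(b) if $\ep=0$. Its zero set is thus the compact set $Z'\times[0,1]$. By~\eqref{spec_e}, the classes of $\Ga_0\times_{T'}U$ and $\Ga_1\times_{T'}U$ agree in $\Ga\times_{T'}U$. Cap them with the Euler class localized by~$\Psi$ and push forward to~$Z'$. For $\ep=1$ we obtain the left-hand side of~\eqref{cone_e}, and for $\ep=0$ its right-hand side.

The lifts of~$\partial$ form a convex set. By~(b), the section in~\eqref{cone_e} has the same zero set for each of them. Thus, $\vph$ can be replaced by any other lift.

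(2) Choose splittings $E=K\oplus E'$ and $V_N=\ell(E')\oplus\cok\bD_1$ over~$Z'$, and take $\vph$ to vanish on~$E'$. The section in~\eqref{cone_e} is then the sum of $\ga+\vph\ze$, the isomorphism $E'\lra\ell(E')$, and the zero section of~$\cok\bD_1$. The formula follows by multiplicativity. Applying~\eqref{spec_e} to the section $(\si,\ga)$ over~$\Ga$ gives
\begin{equation}\label{zero_e}
\eu(V_Y;\ga)\cap[\fC]=[\M_Y]^{\vir},
\end{equation}
which is the claim for $K=0$.

(3) By Lemma~\ref{cx_lmm}, $[\fC]$ has a distinguished $S^1$-equivariant lift. Let $\hbar$ be the equivariant parameter, with $S^1$ acting on~$V_Y$ with weight~$1$. Define the classes $[\M_Y]_i$ by
$$\sum_{i\ge0}\hbar^i[\M_Y]_i=\eu_{S^1}(V_Y;\ga)\cap[\fC]\in H_*(\M_Y)[\hbar].$$
By~\eqref{zero_e}, $[\M_Y]_0=[\M_Y]^{\vir}$.

If $\bD_1$ is $\C$-linear, so is $\ell$ over~$Z'$. If $\partial$ is also $\C$-linear, then the $\C$-linear part of~$\vph$ is again a lift of~$\partial$. With this choice, the section in~\eqref{cone_e} is equivariant for the weight~$1$ actions on $E$, $V_Y$, and~$V_N$. The contribution is thus the constant term of a polynomial $\Phi(\hbar)\in H_*(\M_Y)[\hbar]$. The section $(\ze,\ga+\vph\ze,\ell\ze)$ of $E\oplus V_Y\oplus V_N$ is equivariantly homotopic to $(\ze,\ga,0)$ without a change in the zero set. Therefore,
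$$\eu_{S^1}(E)\cap\Phi(\hbar)=\eu_{S^1}(V_N)\cap\sum_{i\ge0}\hbar^i[\M_Y]_i\,.$$
After inverting~$\hbar$, we have $\eu_{S^1}(V_N)/\eu_{S^1}(E)=\sum_jc_j(V_N-E)\hbar^{r-j}$. Taking the constant term gives~\eqref{chern_e}.\qed

\subsection{Set-theoretic containment}

It remains to prove Theorem~\ref{retr_thm}. Since $\pi$ is $J$-holomorphic, $\ker d\pi$ is a complex subbundle of~$TX$ near~$Y$. Choose a complex complement for it. We take the elements of~$V_Y$ near~$Y$ to be the lifts to this complement of inhomogeneous terms on~$Y$, and the elements of~$V_N$ to have values in~$\ker d\pi$. The requirements of Section~\ref{adapt_subs} can then be met at all maps into~$Y$. This suffices, because $\M_Y$ is open and closed in~$\M_X$.

If $\dbar_Ju=v_Y(u)+v_N(u)$ and $u$ is close to~$Y$, then $\dbar_J(\pi\circ u)=v_Y(\pi\circ u)$. By~(K2),
$$\Pi\big(b,u,v_Y,v_N,(w_j)\big)=\big(b,\pi\circ u,v_Y,0,(\pi_j(w_j))\big)$$
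is thus a fiberwise smooth retraction onto~$T'$, defined near~$Z'$. We use the exponential map along its fibers to construct the tubular neighborhood. Then $\Pi$ is the bundle projection and $v_Y(y,\ze)=v_Y(y)$. The map~$\tau$ of Section~\ref{thms_subs} is~$v_N$.

(1) A point of~$T$ near~$Z'$ with $v=0$ represents an element of~$\M_X$ near~$\M_Y$. Since $\M_Y$ is open, this point lies in~$T'$. As in the previous section, we can thus replace $\si(y,\ze)$ by~$\si(y)$. It also follows that there is $\ep>0$ such that $\tau(y,\ze)\ne0$ whenever $y\in Z'$ and $0<|\ze|\le\ep$.

By compactness, we can shrink~$T'$ so that $\tau$ has no zeros on the sphere bundle of radius~$\ep$ over all of~$T'$. Then $\eu(V_N;\tau)$ is a class on the disk bundle relative to its boundary. By the Thom isomorphism, it is the product of the Thom class of~$E$ with a unique $\de\in H^{2r}(T')$. The restriction of~$\de$ to~$Z'$ is the class in the statement. The components $\si$ and~$v_Y$ are pulled back by~$\Pi$, which is the identity on~$Z'$. By the projection formula,
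$$[\M_X]^{\vir}\big|_{\M_Y}=\eu\big(F\oplus V_Y;(\si,v_Y)\big)\cap\big(\de\cap[T']\big)=\de\cap[\M_Y]^{\vir}.$$

(2) Over~$Z'$, split $E=K\oplus E'$ and $V_N=\ell(E')\oplus\cok\bD_1$. By the Inverse Function Theorem along the fibers, a change of coordinates tangent to the identity brings $\tau$ to the form
$$(\xi,\ze')\lra\big(\ell\ze',\tilde\ka(\xi,\ze')\big).$$
The Kuranishi map is $\ka(\xi)=\tilde\ka(\xi,0)$. The homotopy $(\ell\ze',\tilde\ka(\xi,a\ze'))$, with $a\in[0,1]$, does not change the zero set. Thus, $\ka$ pulls back the Thom class of $\cok\bD_1$ to $\de$ times the Thom class of~$K$. The same holds for~$\ka_0$, because the linear homotopy from $\ka$ to~$\ka_0$ has no zeros on a small sphere bundle.

The map $\ka_0$ is equivariant for the $S^1$-actions of weight~$1$ on~$K$ and of weight~$n$ on~$\cok\bD_1$. Hence $\de$ is the constant term of an equivariant class $\de(\hbar)\in H^*(\M_Y)[\hbar]$. Restricting the equivariant identity between the Thom classes to the zero section gives
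$$\de(\hbar)\sum_{i=0}^kc_i(K)\,\hbar^{k-i}=\sum_{j=0}^{k+r}c_j(\cok\bD_1)\,(n\hbar)^{k+r-j}.$$
We multiply by $\sum_{i\ge0}c_i(-K)\hbar^{-k-i}$ and take the constant term. This picks out the summands with $j=r-i$ and yields the stated formula.\qed

\end{document}
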